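\documentclass[pra,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\trev}{T_{\rm rev}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Counting the strands of the optical tomogram at every instant in a Kerr medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional revivals in a Kerr medium appear as sinusoidal strands in the optical tomogram, but the strands have so far been counted only at revivals of low order. We determine their effective number $\NN$ at all times. This number is obtained by averaging a bounded function over pairs of homodyne outcomes, and it equals the visual count when the strands are separated and equally bright. For a finite superposition of rotated copies of an arbitrary smooth wave packet, we prove that $1/\NN$ is a lattice sum, with a relative error that vanishes at large amplitude uniformly in time. For a coherent state $\ket{\alpha}$ we find an exact series and reduce it to a modular invariant function. An $l$-sub-packet revival has $\NN\sim l$ if and only if $l=o(|\alpha|)$. The strand pattern never washes out: the maximum of $\NN$ over time is $\sqrt{2\pi}|\alpha|/\beta_A+O(1/|\alpha|)$, where $\beta_A\approx1.1596$ is the Abrikosov constant of the triangular lattice. We also find the distribution of $\NN$ at a random time, treat photon-added and even and odd coherent states, and give a superposition for which the known multiplication rule for strands fails. Exact formulas are derived for a coherent state under amplitude decay and phase damping.
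\end{abstract}

\maketitle

\section{Introduction}

A wave packet with a quadratic energy spectrum regains its shape after a time $\trev$, and at rational fractions of $\trev$ it is a finite superposition of copies of itself \cite{aver,robi}. In a Kerr medium these fractional revivals turn a coherent state into multicomponent cat states \cite{yurke,miran1990,tara}, which have been observed in a superconducting circuit \cite{kirchmair}. Rohith and Sudheesh \cite{rohith2015} showed how to see them directly in the optical tomogram, the set of quadrature distributions recorded by a homodyne detector \cite{vogel,leonhardt}. From plots for coherent, photon-added and even coherent states they drew two conclusions. An $l$-sub-packet fractional revival multiplies the number of sinusoidal strands by $l$, and no strands remain at irrational fractions of $\trev$, where the packet is said to collapse.

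Later work exposed the limits of counting by eye. For $|\alpha|\approx3$ the strands already blur at $l=5$, and the rule changes when a cubic nonlinearity is added \cite{sharmila}. Tomographic entropies and related indicators have recently been followed numerically, with damping included \cite{athira}. In phase space, the Wehrl entropy and related entropies indicate the number of components when these are well separated \cite{jex,vaccaro,miran2001}. The largest number of distinguishable components has been estimated by choosing a minimum separation \cite{miran1990,raza}; the choice in \cite{raza} gives $\lfloor2\pi|\alpha|/3\rfloor$. Rigorous results for quadratic spectra include the weak limits of Husimi distributions \cite{trushechkin}, which do not resolve the width of a single strand, and limit laws for autocorrelation functions at a random time \cite{marklof,cellarosi}. To our knowledge, there is no formula for the number of strands that holds uniformly in time, and the depth of the collapse has not been determined.

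Our purpose is to supply such a formula. It is Eq.~(\ref{main}) for general wave packets, with the sharper forms (\ref{exact}) and (\ref{modular}) for a coherent state. It proves the multiplication rule for generic superpositions, gives the correct count where the rule fails, and replaces the division into rational and irrational times by a single law.

Several tools are borrowed. The count we use is equivalent to the second moment of the Husimi function, a standard measure of delocalization \cite{gnutzmann,sugita} that has been evaluated numerically for a driven Kerr oscillator \cite{chavez}. Theta sums are familiar from the Talbot effect \cite{berry}, and the treatment of random times by equidistribution of horocycles follows \cite{marklof,cellarosi}. Nonnenmacher and Voros \cite{nv} studied norms of Husimi functions whose zeros form a lattice on a torus, and singled out the triangular lattice. We show that Kerr evolution runs through such lattices as time goes on.

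Section \ref{rep} defines the strand number. Section \ref{kerr} derives the general formula and applies it to three families of initial states. Decoherence is the subject of Sec.~\ref{decoh}, and Sec.~\ref{concl} collects the results.

\section{Tomographic representation and the strand number}
\label{rep}

Let $\omega(X,\theta)$ be the probability density of $(ae^{-i\theta}+a^\dag e^{i\theta})/\sqrt2$ in the state $\rho$. For a coherent state $\ket{\beta}$ it is one Gaussian strand centered on the sinusoid $X_\beta(\theta)=\sqrt2\,{\rm Re}(\beta e^{-i\theta})$. We use the vacuum pattern function \cite{leonhardt}
\begin{equation}
K(x)=\int_0^\infty s\,e^{-s^2/4}\cos(sx)\,ds,\qquad |K(x)|\le2 ,
\end{equation}
to define the brightness $B(\beta)$ of a sinusoid and the strand number $\NN$:
\begin{align}
B(\beta)&=\int_0^{2\pi}\frac{d\theta}{2\pi}\int dX\,K\big(X-X_\beta(\theta)\big)\,\omega(X,\theta),\\
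M\equiv\frac1\NN&=\int_0^{2\pi}\frac{d\theta}{2\pi}\iint dX\,dX'\,
K\Big(\frac{X-X'}{\sqrt2}\Big)\,\omega(X,\theta)\,\omega(X',\theta).
\label{def}
\end{align}
To measure $M$, one draws a random phase, records two independent outcomes at that phase, and averages $K$. Since $K$ is bounded, $4\NN^2/\epsilon^2$ pairs give a relative standard error of at most $\epsilon$. No state reconstruction is involved.

Put $C(\xi)={\rm Tr}\,\rho\,e^{\xi a^\dag-\xi^*a}$, so that $\int\omega\,e^{isX}dX=C(ise^{i\theta}/\sqrt2)$. Reading $s$ and $\theta$ as polar coordinates gives
$B(\beta)=\pi^{-1}\int d^2\xi\,e^{-|\xi|^2/2+\beta\xi^*-\beta^*\xi}C(\xi)=\bra{\beta}\rho\ket{\beta}$. The same substitution, followed by Plancherel's theorem, gives
\begin{equation}
M=\frac2\pi\int d^2\xi\,e^{-|\xi|^2}|C(\xi)|^2=\frac2\pi\int d^2\beta\,B(\beta)^2 .
\label{husimi}
\end{equation}
In the Fock basis the last integral is
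\begin{equation}
M=\sum_{S,n,n'}b_{S,n}\,b_{S,n'}\,\rho_{n,n'}\,\rho_{S-n,S-n'},\qquad
b_{S,n}=2^{-S/2}\binom Sn^{1/2},
\label{fock}
\end{equation}
where $b_{S,n}=0$ unless $0\le n\le S$.

To see that $\NN$ counts strands, consider a superposition or mixture of $l$ coherent states $\ket{\beta_a}$ with equal weights and mutual distances at least $d$. In Eq.~(\ref{husimi}), a product of four coherent state amplitudes contributes at most $\exp(-\frac18\sum_{i<j}|\beta_{a_i}-\beta_{a_j}|^2)$ in modulus, and exactly $1$ when the four labels agree. Hence $\NN=l+O(e^{-3d^2/8})$ for fixed $l$, although the strands cross and interfere in the tomogram. Broad or unequal strands are counted with weights, as in any participation number.

Our reference for a tomogram without sinusoidal strands is the average of $\omega$ over $\theta$, which belongs to the diagonal part of $\rho$. Denote its brightness and strand number by $\bar B$ and $\bar\NN$. Since $\bar B$ is the angular average of $B$,
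\begin{equation}
\frac{\bar\NN}{\NN}-1=\frac{\int d^2\beta\,(B-\bar B)^2}{\int d^2\beta\,\bar B^2}.
\label{contrast}
\end{equation}
This is the mean square contrast of the strand pattern.

\section{Strand number in a nonlinear medium}
\label{kerr}

The Kerr Hamiltonian $H=\hbar\chi a^{\dag2}a^2$ multiplies the Fock coefficient $C_n$ of the initial state by $e^{-i\pi\tau n(n-1)}$, where $\tau=t/\trev$ and $\trev=\pi/\chi$. It leaves $\bar\NN$ constant. We consider states of large mean photon number $\nu$ that are modelled on
\begin{equation}
c_n=\nu^{-1/4}f\Big(\frac{n-\nu}{\sqrt\nu}\Big)\sum_{a=1}^Jw_a\,e^{in\phi_a},
\qquad\text{with}\quad\sum_{n\in\mathbb Z}|C_n-c_n|^2=O(1/\nu).
\label{class}
\end{equation}
Here $C_n=0$ for $n<0$, the envelope $f$ is any Schwartz function with $\int|f|^2=1$, the angles $\phi_a$ are distinct modulo $2\pi$, and $\sum_a|w_a|^2=1$. All error terms below refer to $\nu\to\infty$ and are uniform in $\tau$. Their constants may depend on the family of initial states.

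For an angle $\Delta$ modulo $2\pi$ define
\begin{equation}
W_\Delta(k)=\sum_{\phi_a-\phi_b\equiv\Delta}w_aw_b^*\,e^{ik\phi_a},
\end{equation}
which vanishes for all but finitely many $\Delta\in[0,2\pi)$. The envelope enters through
\begin{equation}
A(x,u)=\int f(s+x)f^*(s)e^{ius}ds,\qquad
F(x,u)=\frac{e^{-x^2/4}}{\pi}\int e^{-v^2}|A(x,v-u)|^2dv .
\end{equation}
Both functions are smooth and rapidly decreasing. Our general result is
\begin{equation}
\frac1{\NN(t)}=\frac{1+O(\nu^{-1/4})}{\sqrt\nu}\sum_\Delta\sum_{k,j\in\mathbb Z}|W_\Delta(k)|^2\,
F\Big(\frac k{\sqrt\nu},\,\sqrt\nu\,[2\pi(k\tau-j)-\Delta]\Big).
\label{main}
\end{equation}

To prove it, note that for a pure state Eq.~(\ref{fock}) reads $\sqrt M=\|T(\psi\otimes\psi)\|$, where $(T\Psi)_S=\sum_nb_{S,n}\Psi_{n,S-n}$. We have $\|T\|\le1$, because $\sum_nb_{S,n}^2\le1$. The evolution is unitary, so replacing $C_n$ by $c_n$ changes $\sqrt M$ by $O(\nu^{-1/2})$ at all times.

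Next we replace $b_{S,n}$ by $\tilde b_{S,n}=(\pi\nu)^{-1/4}e^{-(2n-S)^2/8\nu}$. For every integer $S$,
\begin{equation}
\sum_n(b_{S,n}-\tilde b_{S,n})^2=O\Big(\frac1\nu+\frac{(S-2\nu)^2}{\nu^2}\Big).
\label{stirling}
\end{equation}
Indeed, for $|S-2\nu|\le\nu$, Stirling's formula puts $b_{S,n}$ within $O(S^{-1/2})$ of $(2/\pi S)^{1/4}e^{-(2n-S)^2/4S}$ in the $\ell^2$ norm, and changing the width parameter from $S$ to $2\nu$ costs $O(|S-2\nu|/\nu)$. For other $S$ it suffices that both norms are bounded. The mean of $(S-2\nu)^2$ with weights $|c_nc_{S-n}|^2$ is $O(\nu)$. By the Cauchy--Schwarz inequality in $n$, this second replacement also changes $\sqrt M$ by $O(\nu^{-1/2})$.

Call the resulting quantity $\tilde M$, and let $\rho$ now be built from the evolved $c_n$. Set $k=n-n'$, $n_1=n'$ and $n_2=S-n$. Then
\begin{equation}
\tilde b_{S,n}\tilde b_{S,n'}=\frac{e^{-[k^2+(n_1-n_2)^2]/4\nu}}{\sqrt{\pi\nu}}
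=\frac{e^{-k^2/4\nu}}{\pi\sqrt\nu}\int e^{-v^2+iv(n_1-n_2)/\sqrt\nu}\,dv ,
\end{equation}
and therefore
\begin{equation}
\tilde M=\frac1{\pi\sqrt\nu}\sum_ke^{-k^2/4\nu}\int e^{-v^2}|R_k(v)|^2dv,\qquad
R_k(v)=\sum_n\rho_{n+k,n}(t)\,e^{ivn/\sqrt\nu}.
\label{harm}
\end{equation}
With $s_n=(n-\nu)/\sqrt\nu$, the matrix elements are
\begin{equation}
\rho_{n+k,n}(t)=\frac{e^{-i\pi\tau k(k-1)}}{\sqrt\nu}\,f\Big(s_n+\frac k{\sqrt\nu}\Big)f^*(s_n)
\sum_\Delta W_\Delta(k)\,e^{in(\Delta-2\pi\tau k)} .
\end{equation}
By Poisson summation, $R_k(v)$ is a sum over $\Delta$ and $j$ of the terms $W_\Delta(k)A(k/\sqrt\nu,v-u_{\Delta,j})$, each multiplied by a phase, where $u_{\Delta,j}=\sqrt\nu[2\pi(k\tau-j)-\Delta]$. For fixed $k$, distinct points $u_{\Delta,j}$ are at least a constant times $\sqrt\nu$ apart. Since $A$ decreases rapidly, the cross terms in $|R_k|^2$ add up to less than any power of $1/\nu$, uniformly in $k$, $v$ and $\tau$. The diagonal terms give the sum in Eq.~(\ref{main}).

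All terms of that sum are nonnegative, and the one with $k=j=\Delta=0$ is $F(0,0)>0$. Thus $\tilde M^{1/2}$ is at least a constant times $\nu^{-1/4}$, and the error $O(\nu^{-1/2})$ in $\sqrt M$ is a relative error $O(\nu^{-1/4})$. This proves Eq.~(\ref{main}). The same two replacements in $1/\bar\NN=\sum_{S,n}|b_{S,n}C_nC_{S-n}|^2$ give the $k=0$ term of Eq.~(\ref{harm}), so $\bar\NN\sim\sqrt\nu/F(0,0)$.

We draw two general conclusions. First let $\tau=p/q$ be a fixed reduced fraction. The quantities $2\pi(k\tau-j)-\Delta$ then lie in a fixed discrete set, and only the terms in which they vanish survive as $\nu\to\infty$. These terms form a Riemann sum of $F(x,0)$ weighted by $|W_{2\pi kp/q}(k)|^2$. This weight is a trigonometric polynomial in $k$, and by Poisson summation only its mean $\langle\cdot\rangle_k$ over the integers contributes to the limit. At $\tau=0$ the mean is $\sum_a|w_a|^4$. Hence
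\begin{equation}
\lim_{\nu\to\infty}\frac{\NN(p\trev/q)}{\NN(0)}=
\frac{\sum_a|w_a|^4}{\big\langle|W_{2\pi kp/q}(k)|^2\big\rangle_k}.
\label{rule}
\end{equation}
Suppose that no difference $\phi_a-\phi_b$ with $a\ne b$ is a multiple of $2\pi/q$. Then only multiples of $q$ contribute to the mean, which equals $\sum_a|w_a|^4/q$, and the ratio is $q$. This proves the multiplication rule of \cite{rohith2015} for every envelope and all such angles. For the remaining angles, Eq.~(\ref{rule}) replaces that rule.

The second conclusion is that no state of the class (\ref{class}) ever loses its strand pattern. There is a constant $c>0$ such that, for large $\nu$,
\begin{equation}
\bar\NN/\NN(t)\ge1+c\qquad\text{for all }t.
\label{nocollapse}
\end{equation}
Since $A(0,0)=1$, the function $F$ is positive on some strip $|x|\le\epsilon$. The arguments of $F$ with $\Delta=0$ form a lattice of cell area $2\pi$. Put $R=6^J$. Minkowski's theorem gives a nonzero lattice point, with label $(k,j)$, in the rectangle $|x|\le\epsilon/R$, $|u|\le2\pi R/\epsilon$. Dirichlet's theorem gives an integer $1\le r\le R$ for which every $rk\phi_a$ is within $\pi/3$ of a multiple of $2\pi$, so that $|W_0(rk)|\ge1/2$. The point labelled $(rk,rj)$ lies in a fixed compact part of the strip, where $F$ has a positive minimum. Its term, added to $F(0,0)$, gives Eq.~(\ref{nocollapse}).

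\subsection{Evolution of a coherent state}

For $\ket\alpha$ with $\alpha=\sqrt\nu\,e^{i\delta}$ the sum (\ref{fock}) can be done exactly. Its general term is
\begin{equation}
e^{-2\nu}\frac{(\nu/2)^S}{S!}\binom Sn\binom S{n'}e^{-2\pi i\tau kk'},\qquad
k=n-n',\quad k'=n+n'-S .
\end{equation}
If the phase factor is replaced by $u^kv^{k'}$, the sum over $S,n,n'$ equals $\exp[-2\nu+\frac\nu2(u+u^{-1}+v+v^{-1})]$. The total weight of a pair $(k,k')$ is thus $p_kp_{k'}$, where $p_k=e^{-\nu}I_k(\nu)$ and $I_k$ is the modified Bessel function. Using $\sum_kp_ke^{ikx}=e^{-\nu(1-\cos x)}\equiv g(x)$, we obtain for every amplitude and time
\begin{equation}
\frac1{\NN(t)}=\sum_{k,k'}p_kp_{k'}e^{-2\pi i\tau kk'}
=\sum_{k\in\mathbb Z}e^{-\nu}I_k(\nu)\,e^{-2\nu\sin^2\pi\tau k}.
\label{exact}
\end{equation}
The term $k=0$ is $1/\bar\NN$, so $\bar\NN=\sqrt{2\pi\nu}\,[1+O(1/\nu)]$.

We now show that, to high accuracy, time and amplitude enter through one complex variable. Put
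\begin{equation}
y=\frac1{2\pi\nu},\qquad z=\tau+iy,\qquad
\Theta(z)=\sum_{k,j\in\mathbb Z}\exp\Big(-\frac{\pi|kz-j|^2}{{\rm Im}\,z}\Big).
\end{equation}
Then
\begin{equation}
\NN(t)=\frac{\sqrt{2\pi}\,|\alpha|}{\Theta(z)}\,\big[1+O(1/\nu)\big].
\label{modular}
\end{equation}

For the proof let $P(s)=\sqrt y\,e^{-s^2/2\nu}$ and $G(x)=\sum_kP(k)e^{ikx}=\sum_je^{-\nu(x-2\pi j)^2/2}$. Call a sequence $h(k)$ admissible if it is nonnegative and equals $\int e^{ikx}d\mu(x)$ for a finite positive measure $\mu$. We claim that for every admissible $h$, with an absolute constant in the error,
\begin{equation}
\sum_kp_k\,h(k)=\big[1+O(1/\nu)\big]\sum_kP(k)\,h(k).
\label{compare}
\end{equation}
On $[-\pi,\pi]$ we have $1-\cos x=x^2/2+O(x^4)$ and $1-\cos x\ge2x^2/\pi^2$. Apart from exponentially small terms, $g-G$ and its second derivative are therefore bounded by constants times
\begin{equation}
\nu x^4e^{-2\nu x^2/\pi^2}\qquad\text{and}\qquad(\nu x^2+\nu^2x^4+\nu^3x^6)\,e^{-2\nu x^2/\pi^2}.
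\end{equation}
Their $L^1$ norms are $O(\nu^{-3/2})$ and $O(\nu^{-1/2})$. The Fourier coefficients of $g-G$ then obey
\begin{equation}
|p_k-P(k)|\le\frac{c_1\nu^{-3/2}}{1+k^2/\nu}\le\frac{c_2}\nu\sum_{r\in\mathbb Z}\frac{P(k-r\sqrt\nu)}{1+r^2},
\label{llt}
\end{equation}
where the last step follows by keeping the integer $r$ nearest to $k/\sqrt\nu$. Poisson summation gives $|\sum_kP(k-s)e^{ikx}|\le G(x)$ for all real $s$. Integrating against $\mu$, we get $\sum_kP(k-s)h(k)\le\sum_kP(k)h(k)$. Multiplying Eq.~(\ref{llt}) by $h(k)$ and summing now proves Eq.~(\ref{compare}).

Apply Eq.~(\ref{compare}) to the double sum in Eq.~(\ref{exact}), first with $h(k)=g(2\pi\tau k)$ and then with $h(k')=G(2\pi\tau k')$. The result is $\sum_kP(k)G(2\pi\tau k)=\sqrt y\,\Theta(z)$, which establishes Eq.~(\ref{modular}).

\textit{Fractional revivals.} The function $\Theta$ is invariant under the modular group $SL(2,\mathbb Z)$, which only permutes the pairs $(k,j)$. With $\vartheta_0(Y)=\sum_je^{-\pi Yj^2}$, it satisfies
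\begin{equation}
\sqrt Y\,\vartheta_0(Y)\le\Theta(x+iY)=\sqrt Y\sum_{k,k'}e^{-\pi Y(k^2+k'^2)+2\pi ixkk'}\le\sqrt Y\,\vartheta_0(Y)^2 .
\label{cusp}
\end{equation}
The equality is Poisson summation in $j$, and the lower bound is the part $k=0$ of the defining series. For any coprime integers $p,q$, a modular transformation with denominator $qz-p$ moves $z$ to height $Y=2\pi\nu/D^2$, where
\begin{equation}
D=\sqrt{q^2+(2\pi\nu)^2(q\tau-p)^2}.
\end{equation}
Up to factors $1+O(1/\nu)$, we conclude that
\begin{equation}
\frac D{\vartheta_0(Y)^2}\le\NN(t)\le\frac D{\vartheta_0(Y)} .
\label{sandwich}
\end{equation}

At an $l$-sub-packet revival, $\tau=p/l$, we may take $D=l$. Since $\vartheta_0(Y)\to1$ exactly when $Y\to\infty$,
\begin{equation}
\NN(p\trev/l)/l\to1\quad\text{if and only if}\quad l/|\alpha|\to0 .
\label{threshold}
\end{equation}
The approach is fast: both bounds in Eq.~(\ref{sandwich}) are within one percent of $l$ for $l\le1.8|\alpha|$. At an arbitrary time we choose the pair that minimizes $D$. This maximizes $Y$ over the modular orbit, so $Y\ge\sqrt3/2$ and $\vartheta_0(Y)^2<1.281$. For large $\nu$, the strand number therefore always lies between $0.78\,D_{\min}$ and $[1+O(1/\nu)]D_{\min}$.

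\textit{The deepest collapse.} Montgomery \cite{montgomery} proved that the minimum of $\Theta$ on the upper half plane is attained at $e^{i\pi/3}$, which represents the triangular lattice. The minimum value is the Abrikosov constant \cite{abrikosov},
\begin{equation}
\beta_A=\sum_{k,j}e^{-2\pi(k^2+kj+j^2)/\sqrt3}\approx1.1596 .
\end{equation}
The evolution comes very close to this minimum. For an integer $r$, the point
\begin{equation}
z_r=-\frac1{e^{i\pi/3}-r-1}=\frac{r+\frac12+i\frac{\sqrt3}2}{r^2+r+1}
\end{equation}
is equivalent to $e^{i\pi/3}$. Take $r$ nearest to $(\sqrt3\pi\nu)^{1/2}$ and $\tau={\rm Re}\,z_r$. Then ${\rm Im}\,z_r=y[1+O(\nu^{-1/2})]$, so $z$ is at hyperbolic distance $O(\nu^{-1/2})$ from $z_r$. Modular transformations preserve this distance, and $\Theta$ is smooth with zero gradient at its minimum. Thus $\Theta(z)=\beta_A+O(1/\nu)$, and
\begin{equation}
\max_t\NN(t)=\frac{\sqrt{2\pi}}{\beta_A}\,|\alpha|+O(1/|\alpha|),\qquad
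\frac{\sqrt{2\pi}}{\beta_A}\approx2.1616 .
\label{max}
\end{equation}
By Eq.~(\ref{contrast}), the smallest root mean square contrast reached during the evolution tends to $\sqrt{\beta_A-1}\approx0.40$.

The lattice is present in the brightness itself. For $\beta=|\beta|e^{i(\delta+\varphi)}$ and $\bar n=|\alpha\beta|$,
\begin{equation}
\sqrt{B(\beta)}=e^{-(|\beta|-|\alpha|)^2/2}\,\Big|\sum_ne^{-\bar n}\frac{\bar n^n}{n!}\,e^{in\varphi+i\pi\tau n(n-1)}\Big| .
\end{equation}
By Stirling's formula, the Poisson weights differ from $P(n-\bar n)$ in the $\ell^1$ norm by $O(\nu^{-1/2}+|\bar n-\nu|/\nu)$. The Gaussian prefactor absorbs the growth of the second term. With $\zeta=(\varphi-\pi\tau)/2\pi-iy\bar n$ we get, uniformly in $\beta$,
\begin{equation}
\sqrt{B(\beta)}=e^{-(|\beta|-|\alpha|)^2/2}\sqrt y\;e^{-\pi({\rm Im}\,\zeta)^2/y}\Big|\sum_{n\in\mathbb Z}e^{i\pi zn^2+2\pi in\zeta}\Big|+O(\nu^{-1/2}).
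\end{equation}
Near $|\beta|=|\alpha|$ the main term has root mean square size of order $\nu^{-1/4}$. It is a radial Gaussian times the modulus of Abrikosov's order parameter, with zeros at $\zeta\in(1+z)/2+\mathbb Z+z\mathbb Z$. At the deepest collapse the dark sinusoids thus form a triangular lattice in the coordinate $\zeta$.

\textit{Irrational and random times.} Fix an irrational $\tau$ and let the amplitude grow. For $q\ge1$ we have $D^2\ge4\pi\nu\,q|q\tau-p|$, and $q=0$ gives $D=2\pi\nu$. If $\tau$ is badly approximable, meaning that $\inf_{q\ge1,p}q|q\tau-p|>0$, then $\NN/|\alpha|$ stays bounded away from zero. The time $\tau=1/\sqrt2$ plotted in \cite{rohith2015} is of this kind.

Otherwise there are fractions with $\epsilon=q|q\tau-p|\to0$. Choosing $2\pi\nu=q^2/\sqrt\epsilon$ gives $D^2=q^2(1+\epsilon)$ and $Y\to\infty$. Hence $\NN/q\to1$ and $\NN/|\alpha|\to0$, just as at a well resolved $q$-sub-packet revival. So $\liminf\NN/|\alpha|>0$ if and only if $\tau$ is badly approximable. These numbers form a set of measure zero \cite{khinchin}.

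Finally let $\tau$ be uniformly distributed on $[0,1]$. As $y\to0$, the modular image of $\tau+iy$ in the domain $\mathcal F=\{x+iY:|x|\le\frac12,\ x^2+Y^2\ge1,\ Y>0\}$ converges in distribution to a point $Z$ with law $(3/\pi)\,dx\,dY/Y^2$ \cite{sarnak}. Equation (\ref{modular}) then gives
\begin{equation}
\NN/|\alpha|\longrightarrow\sqrt{2\pi}/\Theta(Z)\quad\text{in distribution}.
\label{law}
\end{equation}
By Eq.~(\ref{cusp}), $\Theta\sim\sqrt Y$ for large $Y$. The limiting probability that $\NN\le s|\alpha|$ is therefore asymptotic to $3s^2/2\pi^2$ as $s\to0$.

\subsection{Evolution of an $m$-photon-added coherent state}

Let $\ket{\alpha,m}=a^{\dag m}\ket\alpha/\sqrt{m!L_m(-\nu)}$, where $L_m$ is the Laguerre polynomial and $\nu=|\alpha|^2$ \cite{agarwal}. The evolution operator satisfies $Ua^{\dag m}=a^{\dag m}Ue^{-2\pi i\tau m\,a^\dag a}$ up to a constant phase. The brightness is thus that of the evolved coherent state, rotated and multiplied by $|\beta|^{2m}/m!L_m(-\nu)$. The extra factor $|\beta|^{4m}$ in Eq.~(\ref{husimi}) multiplies the terms of Eq.~(\ref{fock}) with index $S$ by $4^{-m}(S+2m)!/S!$. These terms are proportional to $e^{-2\nu}\nu^S$, so we find exactly
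\begin{equation}
\frac1{\NN(t)}=\frac{e^{-2\nu}}{[2^mm!L_m(-\nu)]^2}\,
\frac{\partial^{2m}}{\partial\nu^{2m}}\Big[\nu^{2m}\sum_kI_k(\nu)\,e^{\nu\cos2\pi\tau k}\Big].
\end{equation}

By Stirling's formula, a coherent state belongs to the class (\ref{class}) with $J=1$ and $f(s)=(2\pi)^{-1/4}e^{-s^2/4}$. For this envelope,
\begin{equation}
|A(x,u)|^2=e^{-x^2/4-u^2},\qquad F(x,u)=(2\pi)^{-1/2}e^{-(x^2+u^2)/2}.
\label{gauss}
\end{equation}
For fixed $m$ we have $|\langle\alpha|\alpha,m\rangle|^2=\nu^m/m!L_m(-\nu)=1-O(1/\nu)$. Up to a phase, the photon-added state therefore belongs to the class with the same envelope. Equation (\ref{main}) now gives Eq.~(\ref{modular}) with relative error $O(\nu^{-1/4})$. The threshold (\ref{threshold}), the leading term of Eq.~(\ref{max}) and the law (\ref{law}) hold for every fixed $m$.

\subsection{Evolution of even, odd and other superposed coherent states}

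Consider the normalized state proportional to $\sum_{a=1}^Je^{-2\pi iha/J}\ket{\alpha e^{2\pi ia/J}}$, with integer $h$. The case $J=2$ gives the even and odd coherent states \cite{dodonov}. The differences $\Delta$ are the multiples of $2\pi/J$. For each of them, $|W_\Delta(k)|$ is $1$ if $J$ divides $k$ and $0$ otherwise. Inserting Eq.~(\ref{gauss}) in Eq.~(\ref{main}) gives
\begin{equation}
\NN(t)=\frac{\sqrt{2\pi}\,|\alpha|}{\Theta(J^2z)}\,\big[1+O(\nu^{-1/4})\big].
\end{equation}
The analysis of the coherent state applies with $J^2z$ in place of $z$. At $\tau=p/q$ the reduced denominator of $J^2\tau$ is $q/\gcd(q,J^2)$, so
\begin{equation}
\NN(p\trev/q)\sim\frac{Jq}{\gcd(q,J^2)}\qquad\text{for }q=o(|\alpha|).
\end{equation}
For $J=2$ and $q=4l$ these are the $2l$ strands seen in \cite{rohith2015} at the revival times found in \cite{rohith2014}. The leading term of Eq.~(\ref{max}) and the law (\ref{law}) do not depend on $J$.

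Without this symmetry the multiplication rule can fail. For a state proportional to $\ket\alpha+e^{i\Phi}\ket{-\alpha}$, we have $|W_0(k)|^2=1$ for even $k$ and $|W_\pi(k)|^2=\sin^2\Phi$ for odd $k$. Equation (\ref{rule}) gives
\begin{equation}
\NN(\trev/2)\to\frac2{1+\sin^2\Phi}.
\end{equation}
The case $\Phi=\pi/2$, the Yurke--Stoler state \cite{yurke}, can be checked directly from $U(\trev/2)=\frac{1-i}2\,i^{a^\dag a}+\frac{1+i}2(-i)^{a^\dag a}$. The evolved state is a superposition of two asymptotically orthogonal copies of a two-strand state, for which the rule predicts four strands. In fact it is proportional to $\ket{-i\alpha}$ and has one.

\section{Effect of decoherence on the strand number}
\label{decoh}

We return to an initial coherent state. Let $\sigma(\nu')$ be the state that lossless evolution for the time $t$ produces from $|\sqrt{\nu'}e^{i\delta}\rangle$. In each model below, the density matrix has the form $\rho_{n+k,n}=\Gamma_k\,\sigma_{n+k,n}(\nu')$ with $\Gamma_{-k}=\Gamma_k^*$. A term of Eq.~(\ref{fock}) with $n-n'=k$ acquires the factor $|\Gamma_k|^2$, so Eq.~(\ref{exact}) becomes
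\begin{equation}
\frac1{\NN(t)}=\sum_k|\Gamma_k|^2\,e^{-\nu'}I_k(\nu')\,e^{-2\nu'\sin^2\pi\tau k}.
\label{open}
\end{equation}
To find $\Gamma_k$ we use the recursion
\begin{equation}
\sqrt{(n+k+1)(n+1)}\;\sigma_{n+k+1,n+1}=\nu'e^{-2\pi i\tau k}\,\sigma_{n+k,n}.
\label{rec}
\end{equation}

\subsection{Amplitude decay model}

Suppose first, as in \cite{rohith2015}, that photons are lost only after the Kerr evolution, and let $\eta$ be the surviving fraction. This also describes an inefficient detector. The loss channel gives
\begin{equation}
\rho_{n+k,n}=\eta^{n+k/2}\sum_{r\ge0}\binom{n+k+r}r^{1/2}\binom{n+r}r^{1/2}(1-\eta)^r\,\sigma_{n+k+r,n+r}(\nu).
\end{equation}
Summing with Eq.~(\ref{rec}), we find $\nu'=\eta\nu$ and $\Gamma_k=\exp[-(1-\eta)\nu(1-e^{-2\pi i\tau k})]$. Hence
\begin{equation}
\frac1{\NN(t)}=\sum_ke^{-\eta\nu}I_k(\eta\nu)\,e^{-2(2-\eta)\nu\sin^2\pi\tau k}.
\end{equation}
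At a fixed $\tau=p/l$, the terms with $k$ not divisible by $l$ are exponentially small. The others add up to $l^{-1}\sum_{j=0}^{l-1}e^{-2\eta\nu\sin^2(\pi j/l)}$. Thus $\NN\to l$ whenever $\eta\nu\to\infty$, even if most photons are lost.

Loss inside the medium acts differently. It is described by
\begin{equation}
\dot\rho=-i[H,\rho]/\hbar+\gamma\,(2a\rho a^\dag-a^\dag a\rho-\rho a^\dag a),
\label{master}
\end{equation}
whose solution is known \cite{milburn}. In our notation it is
\begin{equation}
\nu'=\nu e^{-2\gamma t},\qquad
\Gamma_k=\exp\Big[-2\gamma\nu\int_0^te^{-2\gamma s}\big(1-e^{-2i\chi ks}\big)ds\Big].
\label{Gamma}
\end{equation}
Indeed, substitution in Eq.~(\ref{master}) and use of Eq.~(\ref{rec}) leave $\dot\Gamma_k=-2\gamma\nu'(1-e^{-2i\chi kt})\Gamma_k$. The same factor suppresses the recurrences of the moments $\langle a^k\rangle$ \cite{milburn,raza}. Equations (\ref{open}) and (\ref{Gamma}) give the strand number exactly.

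Let $L=\nu-\nu'$ be the mean number of lost photons, and suppose that $\gamma\nu/\chi$ is bounded and $0\le\tau\le1$. Then $\gamma t=O(1/\nu)$, and for $k\ne0$
\begin{equation}
\ln|\Gamma_k|^2=-2L+\frac{2\gamma\nu}{\chi k}\sin2\pi\tau k+O(1/\nu).
\end{equation}
Put $\epsilon=\sqrt{\ln\nu/\nu}$. The terms of Eq.~(\ref{open}) with $|\sin\pi\tau k|>\epsilon$ add up to $O(\nu^{-2})$, which is negligible beside the term $k=0$. In the remaining terms with $k\neq0$, we have $|\Gamma_k|^2=e^{-2L}[1+O(\epsilon)]$. All terms are positive and $\Gamma_0=1$, so Eq.~(\ref{modular}) yields
\begin{equation}
\NN(t)=\frac{\sqrt{2\pi\nu'}\;[1+O(\epsilon)]}{1+e^{-2L}\,[\Theta(\tau+iy')-1]},\qquad y'=\frac1{2\pi\nu'} .
\label{lossy}
\end{equation}
To leading order, loss inside the medium multiplies the mean square contrast by $e^{-2L}$.

\subsection{Phase damping model}

Phase damping adds $\kappa(2\hat n\rho\hat n-\hat n^2\rho-\rho\hat n^2)$ to Eq.~(\ref{master}), where $\hat n=a^\dag a$. The equation does not couple different values of $k$, so $\Gamma_k$ is multiplied by $e^{-\kappa tk^2}$ and Eq.~(\ref{open}) remains exact.

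The sequence $e^{-2\kappa tk^2}g(2\pi\tau k)$ is admissible in $k$, and $\sum_kP(k)e^{-2\kappa tk^2}e^{2\pi i\tau kk'}$ is admissible in $k'$. We may therefore apply Eq.~(\ref{compare}) twice as before, with $\nu'$ in place of $\nu$. This gives
\begin{equation}
\sum_kP(k)\,e^{-2\kappa tk^2}G(2\pi\tau k)=\sqrt{y'}\;\Theta_\lambda(\tau+i\lambda y'),\qquad\lambda=\sqrt{1+4\kappa t\nu'},
\end{equation}
where $\Theta_\lambda(z)=\sum_{k,j}\exp(-\pi\lambda|kz-j|^2/{\rm Im}\,z)$. With both kinds of noise, Eq.~(\ref{lossy}) thus holds with $\Theta_\lambda(\tau+i\lambda y')$ in place of $\Theta(\tau+iy')$.

At a fixed $\tau=p/l$ with $\lambda$ bounded, only the terms with $k\tau=j$ survive. They form a Gaussian sum over the multiples of $l$, and $\sqrt{y'}\,\Theta_\lambda\sim1/(l\lambda)$. The multiplication rule in a noisy medium is therefore
\begin{equation}
\NN(p\trev/l)\sim l\;e^{2L}\sqrt{1+4\kappa t|\alpha|^2}.
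\end{equation}
The square root describes the broadening of each strand by dephasing. The exponential describes the transfer of weight from the strands to a background independent of $\theta$.

\section{Conclusion}
\label{concl}

We have determined the effective number of strands in the optical tomogram at all times of the Kerr evolution, for superpositions of rotated wave packets with an arbitrary smooth envelope. The multiplication rule of \cite{rohith2015} holds for generic superpositions, and Eq.~(\ref{rule}) covers the exceptions. For a coherent state the rule holds asymptotically exactly when $l=o(|\alpha|)$. Beyond that range the strands merge into a lattice pattern whose contrast never vanishes, and the deepest collapse corresponds to the triangular lattice. The numerical constants refer to the quadratic count (\ref{def}), and the results on decoherence are for an initial coherent state.

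These results can be tested on homodyne data without state reconstruction, in three ways. (1) The measured $\NN(t)$ can be compared with the exact series (\ref{exact}) and (\ref{open}) at any amplitude. (2) For strong fields and negligible noise, $\bar\NN/\max_t\NN$ should approach the Abrikosov constant. (3) Loss inside the medium raises the strand number at a fractional revival by the factor $e^{2L}$, whereas loss after the medium leaves it asymptotically unchanged, so the two can be told apart.

\end{document}
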